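\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title{Fully Dynamic Connectivity in Disk Graphs\\ in Nearly Square-Root Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ disks in the plane, with no restriction on their
radii, and let $\cD(S)$ be its intersection graph. We ask how efficiently
connectivity queries in $\cD(S)$ can be supported when disks are both
inserted and deleted.

First, for every fixed $\eps>0$, we give a Las Vegas data structure with
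$O(n^{1/2+\eps})$ amortized expected update time and $O(\log^2 n)$
worst-case query time. Its expected preprocessing time and space are
near-linear. The best previous update time, due to Chan and Huang, was
$O(n^{7/8+\eps})$.

Second, we show that the exponent $1/2$ is optimal among data structures
with near-linear preprocessing time, unless Hopcroft's point--line
incidence problem can be solved in $O(n^{4/3-\delta})$ time for some
$\delta>0$. Under the same hypothesis, no amount of preprocessing brings
the exponent below $1/3$. Thus, the polylogarithmic bounds for the
incremental and the decremental setting are unlikely to extend to the
fully dynamic setting.

Our main tool is a \emph{witness data structure} for disjoint unions of
disks. It assigns to each query disk about $\sqrt n$ of the unions, so that
if two disjoint query disks meet a common union, then they meet a common
union that is assigned to one of them.
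\end{abstract}

\section{Introduction}

Suppose that a graph changes over time and that we repeatedly need to know
whether two of its vertices are joined by a path. If the changes are
insertions and deletions of edges, polylogarithmic time per operation is
enough, for example with the structure of Holm, de Lichtenberg, and
Thorup~\cite{HLT}. Changes to the vertex set are harder, since a single
vertex may carry many edges.

Vertex updates are the natural operation when the graph comes from
geometry. For a set $S$ of $n$ disks in the plane, the \emph{disk graph}
$\cD(S)$ joins two disks whenever they intersect. Inserting or deleting one
disk can change the number of connected components by $\Theta(n)$, so it is
not obvious that sublinear update time is possible at all. The first such
bound is due to Chan, P\u{a}tra\c{s}cu, and Roditty~\cite{CPR}, who obtain
$O(n^{20/21+\eps})$ amortized update time and $O(n^{1/7+\eps})$ query time.

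Much better bounds are known under restrictions. Baumann, Kaplan, Klost,
Knorr, Mulzer, Roditty, and Seiferth~\cite{BKK} achieve update time
$O(\log^2 n)$ for unit disks and $O(\Psi\log^4 n)$ for radii in $[1,\Psi]$.
The logarithmic factors and the space in the latter result have since been
improved~\cite{Wang,BHRVW}, and there is an analogue for
squares~\cite{HNRS}, but the update time remains linear in $\Psi$. For
arbitrary radii, polylogarithmic amortized time is possible if there are
only deletions~\cite{BKK} or only insertions~\cite{KKKMR}. Baumann et al.\
ask whether similar bounds hold when both kinds of update are allowed. For
that general problem, the best published bound is by Chan and
Huang~\cite{CH}. Building on work of Afshani and Chan~\cite{AC}, they get
$O(n^{7/8+\eps})$ amortized update time with constant query time.

\paragraph{Our results.}
We reduce the amortized expected update time for arbitrary disks to
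$O(n^{1/2+\eps})$, with $O(\log^2 n)$ query time and near-linear expected
preprocessing time and space (Theorem~\ref{thm:main}). None of these bounds
depends on the radii or on the spread of the input.

We complement this with a reduction from \emph{Hopcroft's problem}: given
$n$ points and $n$ lines in the plane, does some point lie on some line?
This problem can be solved in $O(n^{4/3})$ time~\cite{CZ}, there is a
matching lower bound in a restricted model~\cite{Erickson}, and no
algorithm with a smaller exponent is known. We show that preprocessing time
$O(n^{1+\alpha})$ and operation time $O(n^\beta)$ with $\alpha+2\beta<1$
would give a smaller exponent (Theorem~\ref{thm:lower}). If there is no
such algorithm, then the question of Baumann et al.\ has a negative answer,
and $1/2$ is the right exponent for near-linear preprocessing.
Table~\ref{tab} compares the bounds. Unlike the structure of Chan and
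Huang, ours does not maintain the number of components.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
 & radii & amortized update time & query time\\ \hline
Baumann et al.~\cite{BKK} & $[1,\Psi]$ & $O(\Psi\log^4 n)$ expected
  & $O(\log n/\log\log n)$\\
Chan et al.~\cite{CPR} & arbitrary & $O(n^{20/21+\eps})$ & $O(n^{1/7+\eps})$\\
Chan and Huang~\cite{CH} & arbitrary & $O(n^{7/8+\eps})$ & $O(1)$\\
Theorem~\ref{thm:main} & arbitrary & $O(n^{1/2+\eps})$ expected & $O(\log^2 n)$
\end{tabular}
\caption{Fully dynamic connectivity structures for disk graphs.}
\label{tab}
\end{table}

Like~\cite{AC,CH}, we work in phases and treat the components of the
\emph{old} disks, those present when the phase begins, as disjoint regions
in the plane. The difficulty is that a \emph{new} disk may meet $\Theta(n)$
regions. The earlier structures group regions that meet the same new disks.
For $q$ new disks, there can be $\Theta(q^3)$ such groups, which forces the
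phases to be short. We do not classify the regions. Instead, each new disk
selects about $\sqrt n$ \emph{witness} regions, without looking at the
other new disks, and these witnesses account for all connections between
new disks (Theorem~\ref{thm:witness}).

To see why witnesses exist, imagine that the regions are vertical segments
and that the new disks are horizontal segments whose $x$-ranges are dyadic
intervals. If $a$ lies above $b$ and both meet a common vertical segment,
their ranges are nested, say with that of $a$ inside. Then the vertical
segment through $a$ that extends furthest down also meets $b$. So two
witnesses per horizontal segment suffice. Sections~\ref{sec:regions}
and~\ref{sec:stairs} bring the real problem close to this picture. We give
each region an $x$-coordinate and an artificial height, so that the
boundary of any disk looks like a staircase with about $\sqrt n$ steps,
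apart from a few exceptional regions. Section~\ref{sec:witness} derives the
witnesses, and Section~\ref{sec:dynamic} uses them for the dynamic
structure. Section~\ref{sec:lower} contains the reduction.

\section{Preliminaries}

We first fix the setting and collect the data structures that we build on.

\subsection{Problem setting}
Disks are closed. A disk $a$ has center $c_a=(a_x,a_y)$ and radius $r_a$,
and a point $p$ has coordinates $(p_x,p_y)$. An \emph{update} inserts a
disk into $S$ or deletes one. A \emph{query} names two disks of $S$ and
asks whether they are connected in $\cD(S)$. A structure has preprocessing
time $P$ and amortized update time $U$ if building it for $n_0\ge 0$ disks
and performing $j$ updates takes total time $P(n_0)+j\,U(n)$, where $n$ is
the maximum size of $S$. The notation $\tO(\cdot)$ hides factors
polylogarithmic in $n$. Constants may depend on $\eps$, unless we call them
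\emph{absolute}.

\subsection{Computational model and the role of randomness}
We use the real RAM. As is customary for semialgebraic objects, we assume
that we can compute with the roots of polynomials of constant degree in
constant time. Expectations are over the random choices of the data
structure, for a fixed sequence of operations. All answers are correct, and
so they are determined by the graph. They reveal nothing about the random
choices, and our bounds also hold if updates depend on earlier answers.

\subsection{Data structures for edge updates and for disks}

\begin{theorem}[Holm et al.~\cite{HLT}]\label{thm:hlt}
A spanning forest of a graph with $n$ vertices can be maintained with
$O(\log^2 n)$ amortized time per edge update, so that connectivity queries
take $O(\log n)$ worst-case time.
\end{theorem}

An \emph{intersection query} on a set of disks asks for a member that meets
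a given disk, if there is one. Here, points count as disks of radius $0$.
Such a query is an additively weighted nearest neighbor query, which gives
the following bounds.

\begin{lemma}[Fortune~\cite{Fortune}; Kaplan et al.~\cite{KMRSS} and
Liu~\cite{Liu}]\label{lem:nn}
Intersection queries on $n$ disks take $O(\log n)$ time after
$O(n\log n)$ preprocessing time. They take $O(\log^2 n)$ time in a dynamic
structure with $O(\log^4 n)$ amortized expected update time.
\end{lemma}

Let $B$ be a set of disks that is subject to deletions. A \emph{link} from
a disk $D$ into $B$ points to some member of $B$ that meets $D$, for as
long as there is one. Links can be opened and closed at any time. The next
lemma is essentially the disk revealing structure of Baumann et
al.~\cite{BKK}. Since we ignore logarithmic factors, a short proof is
possible.

\begin{lemma}\label{lem:link}
Building a structure on $B$, deleting any of its members, and maintaining
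$j$ links into it takes $\tO(|B|+j)$ expected time in total.
\end{lemma}
\begin{proof}
Order $B$ randomly, build a balanced tree on this order, and store the
dynamic structure of Lemma~\ref{lem:nn} at each node. A link from $D$
points to the first surviving disk that meets $D$, which we find in
$\tO(1)$ time by descending the tree. Suppose that $i$ surviving disks meet
$D$ and one of them is deleted. The link must be moved with probability
$1/i$. Thus, it moves $O(\log |B|)$ times in expectation.
\end{proof}

Links give a simple form of decremental connectivity, in the style of a Yao
graph~\cite{Yao}.

\begin{lemma}\label{lem:sparse}
For a set $B$ of disks under deletions, we can maintain a subgraph of
$\cD(B)$ with the same connected components, in $\tO(|B|)$ expected time in
total.
\end{lemma}
\begin{proof}
Order $B$ by radius. Around the center of each disk $s$, place six cones of
angle $\pi/3$ with fixed directions. The disks that come after $s$ and have
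their center in one cone form $\tO(1)$ canonical subsets of a range tree.
We open a link from $s$ into each of these subsets. The links are the edges
of the subgraph.

Suppose that $s$ meets a later disk $b$. Then $s$ is linked to a later disk
$b'$ in the same cone, and
$\|c_b-c_{b'}\|\le\max\{\|c_s-c_b\|,\|c_s-c_{b'}\|\}\le r_b+r_{b'}$. Thus,
$b$ and $b'$ are equal or adjacent in $\cD(B)$. By backward induction on
$s$, they are connected in the subgraph, and so are $s$ and $b$.
\end{proof}

\section{Disjoint regions}\label{sec:regions}

A \emph{region} $C$ is a connected union of finitely many disks. We fix a
point $c_C\in C$, and we call $\delta_C=2\max_{p\in C}\|p-c_C\|$ the
\emph{size} of $C$. Then $\diam C\le\delta_C\le 2\diam C$. In this section
and the next, $\cC$ is a set of at most $n$ pairwise disjoint regions, each
made of at most $t\le 2n$ disks.

\subsection{Zones}

We begin by showing that $\cC$ has low density, in the sense
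of~\cite{BSVK}.

\begin{lemma}\label{lem:packing}
Let $\rho>0$ and $\lambda\ge1$. A disk of radius $\lambda\rho$ meets
$O(\lambda^2t)$ regions of size at least $\rho$.
\end{lemma}
\begin{proof}
Let $C$ be such a region and let $p$ be a point of $C$ in the disk. There
is a path in $C$ that starts at $p$ and ends when it first has distance
$\rho/4$ from $p$. Among the disks of $C$ that meet the path, greedily pick
disjoint ones, by decreasing radius. If we triple their radii, they cover
the path, so their radii sum to at least $\rho/24$. This stays true if we
replace each picked disk of radius more than $\rho$ by a disk of radius
$\rho$ inside it that meets the path. By the Cauchy--Schwarz inequality,
the picked disks have area $\Omega(\rho^2/t)$. They lie within distance
$(\lambda+3)\rho$ of the center of the given disk. The regions are
disjoint, so the bound follows.
\end{proof}

We would like each point to be close to only a few regions, measured
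relative to their size. This fails, because regions of very different sizes
can surround the same point. We repair it by cutting one hole out of the
neighborhood of each region, much as in a balanced box
decomposition~\cite{AMNSW}.

Let $\Lambda=2003$, and write $d_\infty$ for the $L_\infty$-distance. Let
$B_C$ and $B^+_C$ be the closed axis-parallel squares with center $c_C$ and
half side lengths $\Lambda\delta_C$ and $2\Lambda\delta_C$. Let $o_C$ be
the coordinatewise median of those points $c_{C'}$, $C'\in\cC$, that lie in
$B_C^+$. It can be found in $\tO(1)$ time by binary search with orthogonal
range counting. Set
\[
  \eta_C=\tfrac1{10}\min\{\delta_C,\ d_\infty(o_C,C)\}.
\]
The \emph{hole} of $C$ is the open axis-parallel square with center $o_C$
and half side length $\eta_C/2$. The \emph{zone} $Z_C$ is $B_C$ without the
hole.

\begin{lemma}\label{lem:ply}
Every point lies in $O(t\log n)$ zones.
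\end{lemma}
\begin{proof}
Fix a point $p$, and sort the regions $C$ with $p\in Z_C$ by increasing
size. Write $d_C=d_\infty(p,C)$, so that $d_C\le\Lambda\delta_C$. Let $C_1$
be the first region, and let $C_{i+1}$ be the first region $C$ after $C_i$
with $d_C>60\Lambda^2\delta_{C_i}$. By Lemma~\ref{lem:packing}, we skip
$O(t)$ regions after each $C_i$. It remains to bound the length of this
subsequence.

Let $C'=C_i$ and $C=C_{i+1}$. The square $B^+_{C'}$ lies within
$L_\infty$-distance $3\Lambda\delta_{C'}$ of $p$. Since
$\delta_C\ge d_C/\Lambda>3\delta_{C'}$, we have $B^+_{C'}\subseteq B^+_C$.
Next, we claim that $d_\infty(p,o_C)\ge d_C/(20\Lambda)$. If
$d_\infty(p,o_C)\ge d_C/2$, this is clear. Otherwise,
$d_\infty(o_C,C)\ge d_C/2$, so $\eta_C\ge d_C/(10\Lambda)$, and the claim
holds because $p$ is not in the hole. It follows that
$d_\infty(p,o_C)>3\Lambda\delta_{C'}$, and so $o_C\notin B^+_{C'}$. In one
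coordinate, $B^+_{C'}$ thus lies strictly on one side of the median. Hence,
$B_C^+$ contains at least twice as many of the points $c_{C''}$,
$C''\in\cC$, as $B^+_{C'}$. The subsequence has length at most
$1+\log_2 n$.
\end{proof}

\subsection{Items}

A \emph{curve} is the graph of a $1$-Lipschitz function $\R\to\R$. A
\emph{piece} is a point, or the nonempty intersection of a disk with a
closed vertical strip. A point $v$ is \emph{low} for a point $z$ if
$v_y+|v_x-z_x|<z_y$. Then every curve through $v$ passes strictly below
$z$. It is \emph{high} for a compact set $T$ if $v_y-|v_x-p_x|>p_y$ for all
$p\in T$. Then every curve through $v$ passes strictly above $T$.

We now define the objects that play the role of the vertical segments from
the introduction. An \emph{item} $I$ of a region $C$ has an \emph{anchor}
$x_I\in\R$, a \emph{top} $T_I\subseteq C$, and a \emph{bottom}
$T'_I\subseteq C$. Its zone is $Z_I=Z_C$. The top is a union of at most $t$
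pieces. It comes with a \emph{marker} $z_I\in T_I$ and a closed interval
$J_I$ that contains $x_I$ and the $x$-projection of $T_I$, such that
\begin{equation}\label{eq:item}
\text{every point $v\notin Z_I$ with $v_x\in J_I$ is low for $z_I$ or high
for $T_I$.}
\end{equation}
The bottom has its own marker and interval, and it satisfies the same
conditions with the $y$-axis reversed. The anchor is shared.

\begin{lemma}\label{lem:items}
For each $C\in\cC$, we can find at most three items in $O(t)$ time such
that
\begin{enumerate}[label=(\roman*),nosep]
\item for all $p,p'\in C$, some item has $p$ in its top and $p'$ in its
bottom; and
\item each anchor has distance at most $2\delta_C$ from $p_x$, for all
$p\in C$, and distance at least $\eta_C$ from $(o_C)_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $o=o_C$ and $\eta=\eta_C$, and let $\Sigma$ be the strip
$|x-o_x|\le\eta$. We always choose the smallest admissible intervals, and
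markers are arbitrary unless specified. All these intervals lie within
distance $2\delta_C$ of $(c_C)_x$. Thus, \eqref{eq:item} and its mirror
image hold for $v\notin B_C$, and we only need to check points in the hole.

If $\eta=0$ or $C\cap\Sigma=\emptyset$, we take one item with top and
bottom $C$ and with anchor $(c_C)_x$. As $C$ is connected, its projection
avoids the projection of the hole.

Otherwise, every point of $C\cap\Sigma$ is at least $10\eta$ above or below
$o$. By symmetry, assume that some $z\in C\cap\Sigma$ is above. All items
have top $C$ with marker $z$; every point in the hole is low for $z$. The
bottoms are the nonempty sets among
\[
 C\cap\{x\le o_x-\eta\},\qquad C\cap\Sigma,\qquad C\cap\{x\ge o_x+\eta\},
\]
with anchors $o_x-\eta$, $o_x-\eta$, and $o_x+\eta$, respectively. The
intervals of the first and the third avoid the projection of the hole. For
the second, the marker is a lowest point. If it is below $o$, every curve
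through the hole passes strictly above it. If it is above $o$, every such
curve passes strictly below $C\cap\Sigma$. This is the mirror image
of~\eqref{eq:item}. Properties (i) and (ii) are immediate.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $p$ be a point and $\rho>0$. There are $O(t\log n)$ items $I$ with
$|x_I-p_x|\le\rho$ whose region $C$ satisfies $p\in B_C$ and
$\delta_C\ge\rho/1000$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:ply} covers the case $p\in Z_C$. If $p$ is in the hole of
$C$, then $\eta_C\le2\rho$ by Lemma~\ref{lem:items}(ii). Whichever term
attains the minimum in the definition of $\eta_C$, we get
$d_\infty(p,C)\le10\Lambda\eta_C\le20\Lambda\rho$. Now apply
Lemma~\ref{lem:packing}.
\end{proof}

Let $\cI$ be the sequence of all items, sorted by anchor with ties broken
arbitrarily, and let $N=|\cI|$. We fix an integer $m=\Theta(t\log n)$ that
bounds both the count in Lemma~\ref{lem:anchor} and the number of items
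whose zone contains any one point. A zone is a union of four rectangles, so
after $\tO(N)$ preprocessing time, we can list the latter items in $\tO(m)$
time.

\section{Staircases}\label{sec:stairs}

For a compact set $T$ and a curve $\gamma$, let
\[
  e(T,\gamma)=\max_{p\in T}\,\bigl(p_y-\gamma(p_x)\bigr).
\]
We say that $T$ \emph{reaches} $\gamma$ if $e(T,\gamma)\ge0$. For a disk
$a$, let $f_a$ be the convex curve that follows the lower boundary of $a$
for $|x-a_x|\le r_a/\sqrt2$ and continues along the tangents of slopes $-1$
and $1$. In this section, we compute a short description of the items whose
top reaches $f_a$.

The construction is a variant of a partition tree, and it borrows the ideas
of a finite test set and of a game between queries and partitions from
range searching~\cite{CW,Matousek}. The obstacle is that a top is not a
point. It has large complexity, and the part of it that matters depends on
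the query.

\subsection{Comparing curves}

A \emph{switch} of two curves $f$ and $\gamma$ is a point $(x,f(x))$ where
$x$ is on the boundary of the set $\{f=\gamma\}\subseteq\R$. All curves
used by the data structure are semialgebraic, with description complexity
bounded by an absolute constant. Thus, any two of them have at most $c_0$
switches, for an absolute constant $c_0$.

\begin{lemma}\label{lem:compare}
If no switch of $f$ and $\gamma$ lies in $Z_I$, then (a) $\sgn(f-\gamma)$
is constant on $J_I$, or (b) $z_I$ is strictly above both curves, or (c)
$T_I$ is strictly below both curves.
\end{lemma}
\begin{proof}
If (a) fails, there is a switch $v$ with $v_x\in J_I$.
Apply~\eqref{eq:item} to $v$.
\end{proof}

Let $k$ be a large constant, to be chosen depending on $\eps$. We enclose
the curves $f_a$ between constantly many test curves. A \emph{bracket} is a
pair $(L,U)$, where $L$ is a curve or identically $-\infty$, and $U$ is a
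convex curve or identically $+\infty$. A set $K$ is \emph{inside} the
bracket if $e(K,L)>0>e(K,U)$. A \emph{corner} is a point of $U$ at which
$U$ is not differentiable. A corner $v$ \emph{blocks} $K$ if $v_x$ is in
the projection of $K$ and $v$ is not high for $K$.

\begin{lemma}\label{lem:bracket}
Given weighted pieces of total weight $w$, we can compute in expected
linear time a set of brackets, whose number is bounded in terms of $k$ and
whose complexity is bounded by an absolute constant, such that
\begin{enumerate}[label=(\roman*),nosep]
\item for every disk $a$, some bracket has $L<f_a\le U$ everywhere; and
\item for every bracket, the pieces that are inside it and are not blocked
by any of its corners have total weight at most $w/(4k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
View disks as points of $\R^2\times\R_{>0}$. A piece \emph{splits} a set
$\tau$ of disks if it reaches $f_a$ for some but not all $a\in\tau$.
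Reaching is a semialgebraic predicate of bounded complexity. Draw a sample
of $O(k\log k)$ pieces according to the weights. By Chazelle et
al.~\cite{CEGS}, any $s$ polynomials of bounded degree on $\R^3$ admit a
partition into $s^{O(1)}$ sign-invariant semialgebraic cells whose
complexity does not depend on $s$. We thus partition the disks into cells
$\tau$ that no sampled piece splits. The sets of pieces that split a cell
of this complexity form a range space of bounded VC-dimension. By the
$\eps$-net theorem~\cite{HW}, with constant probability every cell is split
by weight at most $w/(4k)$. We check this, and we repeat if it fails.

For each cell $\tau$, take $L=\inf_{a\in\tau}f_a$ and
$U=\sup_{a\in\tau}f_a$. This is a bracket, and its complexity is bounded by
quantifier elimination. For any disk $a$, all sufficiently small proper
downward translates of $a$ lie in one cell. The bracket of this cell
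satisfies (i).

For (ii), let $K$ be inside the bracket of $\tau$, and suppose that $K$
does not split $\tau$. We show that $K$ is blocked. Since $e(K,L)>0$, the
piece reaches $f_a$ for some $a\in\tau$, and hence for all. In particular,
$U$ is finite. Let $p\in K$ attain $e(K,U)$, and let $v=(p_x,U(p_x))$.
Choose $a_1,a_2,\ldots\in\tau$ with $f_{a_j}(p_x)\to U(p_x)$. By the
Arzel\`a--Ascoli theorem, a subsequence of these curves converges locally
uniformly to a convex curve $g\le U$ through $v$. The piece $K$ reaches
$g$, so $v$ is not high for $K$.

Suppose that $v$ is not a corner, and let $\ell$ be the tangent of $U$ at
$v$. A supporting line of $g$ at $v$ also supports $U$, so $g\ge\ell$.
Since $K$ is convex, first-order optimality of $p$ gives
$e(K,\ell)=e(K,U)<0$. Then $K$ does not reach $g$, a contradiction.
\end{proof}

\subsection{The tree}

We build a tree in which each item travels down one path from the root,
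until it is \emph{retired} at some node. On its way, an item $I$ keeps a
shrinking subset $X$ of its pieces, initially all of them. Its
\emph{current top} is $T=\{z_I\}\cup\bigcup_{K\in X}K$. It also collects
points of $T_I$ that we call \emph{probes}. The first probe is $z_I$.

Suppose that $N_u$ items arrive at a node $u$. If $N_u\le c\,m$, where $c$
is a sufficiently large constant depending on $k$, we retire them all.
Otherwise, we perform four steps.

\paragraph{Step 1: test curves.}
For each item, give weight $1$ to the marker and weight $1/|X|$ to each
piece in $X$. Apply Lemma~\ref{lem:bracket}; the total weight is at most
$2N_u$. Let $\Gamma$ consist of all finite curves in the brackets, together
with the zero function. Retire all items whose zone contains a corner of a
bracket or a switch of two curves of $\Gamma$. There are $O(m)$ of them.
For each other item $I$, with current top $T$, let
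$s_\gamma(I)=\sgn e(T,\gamma)$. For infinite $L$ and $U$, this means
$s_L(I)=1$ and $s_U(I)=-1$.

\paragraph{Step 2: discarding pieces.}
Call $\gamma\in\Gamma$ \emph{active} for $I$ if
$e(\{z_I\},\gamma)\le0\le e(T,\gamma)$. For an active curve, only case~(a)
of Lemma~\ref{lem:compare} is possible. Hence, if there are active curves,
one of them, $\gamma_I$, is highest on all of $J_I$. In this case, we keep
in $X$ only the pieces $K$ with $\sgn e(K,\gamma_I)=s_{\gamma_I}(I)$. The
items that keep less than half of their pieces go to the \emph{retry child}
of $u$. All other items are \emph{settled} at $u$.

\paragraph{Step 3: separating curves.}
Let $R\in\Gamma^k$. A curve $\beta\in\Gamma$ is \emph{exposed} at a settled
item $I$ if
\begin{itemize}[nosep]
\item $s_\beta(I)\ge0$, and $\beta(x_I)>\gamma(x_I)$ for all $\gamma\in R$
with $s_\gamma(I)\ge0$; or
\item $s_\beta(I)\le0$, and $\beta(x_I)<\gamma(x_I)$ for all $\gamma\in R$
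with $s_\gamma(I)\le0$.
\end{itemize}
Suppose that $\beta$ and the entries of $R$ are drawn independently from
any one distribution on $\Gamma$. At most one of these $k+1$ curves
satisfies the first condition with respect to the others, and likewise for
the second. By symmetry, $\beta$ is exposed at $I$ with probability at most
$2/(k+1)$. The minimax theorem now gives a distribution on $\Gamma^k$ for
which
\begin{equation}\label{eq:exposed}
\text{every $\beta\in\Gamma$ is exposed at no more than $2N_u/k$ items in
expectation.}
\end{equation}
The game has constant size, so we can find this distribution in $O(N_u)$
time. We draw $R$ from it. For each settled item and each $\gamma\in R$, we
add as a probe a point that attains $e(T,\gamma)$, where $T$ is the current
top on arrival at $u$.

\paragraph{Step 4: chunks.}
The \emph{level} of a settled item is
$\lambda(I)=\sum_{\gamma\in R}s_\gamma(I)$. We cut the items of each level,
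in the order of $\cI$, into \emph{chunks} of $\lceil N_u/k^2\rceil$ items;
the last chunk may be smaller. Each chunk goes to its own child of $u$.

\medskip
Step 2 ensures that the brackets, which were built for pieces, also work
for whole items.

\begin{lemma}\label{lem:inside}
For each bracket $(L,U)$ at $u$, at most $N_u/k$ settled items have
$s_L(I)=1$ and $s_U(I)=-1$.
\end{lemma}
\begin{proof}
Let $I$ be such an item. If $z_I$ is strictly above $L$, the marker is
inside the bracket. Otherwise, $L$ is active and $X$ is nonempty. On $J_I$,
we then have $L=\gamma_I$ or $L<\gamma_I$, and in both cases, all kept
pieces are inside the bracket. So $I$ contributes weight at least $1/2$
inside the bracket. A corner that blocks one of these pieces lies over
$J_I$ and is not high for $T_I$. It is not low for $z_I$ either, since
$z_I$ is below $U$. By~\eqref{eq:item}, it lies in $Z_I$, and $I$ would
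have been retired. The claim follows from Lemma~\ref{lem:bracket}(ii).
\end{proof}

The \emph{word} of a node records, for each edge on its path from the root,
whether the edge leads to a retry child or to a chunk. A word has at most
$1+\log_2t$ retry letters. A chunk has at most $2N_u/k^2$ items, so the
number of chunk letters is at most
\[
 h=1+\frac{\log\max\{1,N/m\}}{\log(k^2/2)}.
\]
Thus, the depth is at most $\ell=O(\log n)$, with an absolute constant.
The number of words is at most
$(\ell+1)\sum_{i\le h}\binom{\ell}{i}=\tO(n^{O(\log\log k/\log k)})$. The
tree is built in $\tO(Nt)$ expected time.

The \emph{class} of an item is the word of the node where it is retired.
Its \emph{key} is the sequence of its levels at the nodes where it is
settled. We sort each class lexicographically by key, breaking ties
arbitrarily. The position in this order is the artificial height of the
item.

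\subsection{Queries}

Let $f=f_a$ for a disk $a$. We visit a subtree, starting at the root. At a
visited node $u$, we declare as \emph{exceptional} the items retired at
$u$, as well as all items whose zone contains a switch of $f$ with a curve
of $\Gamma$. These are $O(m)$ items. For $\gamma\in R$, let
$\sigma_\gamma(x)=1$ if $f(x)>\gamma(x)$, and $\sigma_\gamma(x)=-1$
otherwise. Set $\lambda_f(x)=\sum_{\gamma\in R}\sigma_\gamma(x)$. The
switches cut $\R$ into at most $2c_0k+1$ \emph{runs} (open intervals and
single points) on which $\lambda_f$ is constant. We visit the retry child.
We visit a chunk if $\lambda_f(x)$ equals its level for some $x$ between
its first and its last anchor, inclusive.

\begin{lemma}\label{lem:decide}
Let $I$ arrive at $u$ with current top $T$. Suppose that $I$ is not retired
at $u$ and that $Z_I$ contains no switch of $f$ with a curve of $\Gamma$.
\begin{enumerate}[label=(\roman*),nosep]
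\item Step 2 does not change whether the current top reaches $f$.
\item If $I$ is settled and $\lambda(I)>\lambda_f(x_I)$, then a probe in
$T$ reaches $f$.
\item If $I$ is settled and $\lambda(I)<\lambda_f(x_I)$, then $T$ does not
reach $f$.
\item If $I$ is settled and $\lambda(I)=\lambda_f(x_I)$, then
$s_\gamma(I)=\sigma_\gamma(x_I)$ for all $\gamma\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $\gamma_I$ exists. Then $\sgn(f-\gamma_I)$ is
constant on $J_I$. If $f\le\gamma_I$ there, a point that attains
$e(T,\gamma_I)$ survives Step 2 and reaches $f$. If $f>\gamma_I$ there, no
discarded piece $K$ reaches $f$, because $e(K,\gamma_I)\le0$.

Now let $\gamma\in R$. If $s_\gamma(I)>\sigma_\gamma(x_I)$, then $T$
reaches $\gamma$ and $f(x_I)\le\gamma(x_I)$. Case (c) of
Lemma~\ref{lem:compare} is impossible. In case (a), the probe for $\gamma$
reaches $f$, and in case (b), the marker does. If
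$s_\gamma(I)<\sigma_\gamma(x_I)$, then $e(T,\gamma)\le0$ and
$f(x_I)>\gamma(x_I)$. Case (b) is impossible, and in cases (a) and (c), $T$
does not reach $f$. This gives (ii) and (iii). It also shows that the two
strict inequalities cannot both occur within $R$, which gives (iv).
\end{proof}

\begin{lemma}\label{lem:visit}
Given that $u$ is visited, the expected number of its chunks that are
visited is at most $c_1k$, for an absolute constant $c_1$.
\end{lemma}
\begin{proof}
Condition on all choices made at the proper ancestors of $u$ and in Step 1
at $u$. Let $(L,U)$ be a bracket with $L<f\le U$. We count the settled
items with $\lambda(I)=\lambda_f(x_I)$. At most $c_0|\Gamma|m\le N_u/k$ of
them have a switch of $f$ with a curve of $\Gamma$ in their zone, by the
choice of $c$. At most $N_u/k$ are covered by Lemma~\ref{lem:inside}.

Every other such item has $s_U(I)\ge0$ or $s_L(I)\le0$, and
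Lemma~\ref{lem:decide}(iv) applies to it. In the first case, each
$\gamma\in R$ with $s_\gamma(I)\ge0$ has $\gamma(x_I)<f(x_I)\le U(x_I)$, so
$U$ is exposed at $I$. In the second case, each $\gamma\in R$ with
$s_\gamma(I)\le0$ has $\gamma(x_I)\ge f(x_I)>L(x_I)$, so $L$ is exposed.
By~\eqref{eq:exposed}, the expected count is at most $6N_u/k$.

Now consider a run, and the chunks that are visited because of it. They
all have the same level. All but two of them have all their anchors in the
run, and all but one have at least $N_u/k^2$ items. Apart from these three,
each chunk consists of at least $N_u/k^2$ counted items. In expectation, we
thus visit at most $3(2c_0k+1)+6k$ chunks.
\end{proof}

We obtain the main result of this section. An \emph{interval} of $\cI$ is a
contiguous subsequence.

\begin{theorem}\label{thm:stairs}
Fix $\eps>0$. In $\tO(Nt)$ expected time, we can partition $\cI$ into
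$O(n^\eps)$ linearly ordered classes and choose $O(\log n)$ probes in each
top, so that the following holds. Given a disk $a$, we can partition $\cI$
into intervals, mark at most $m$ items of each interval as exceptional, and
find a threshold for each interval and class, such that for every
non-exceptional item $I$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $T_I$ reaches $f_a$;
\item a probe of $I$ reaches $f_a$;
\item in its class, $I$ comes after the threshold for its interval.
\end{enumerate}
The expected number of intervals is $O(n^\eps(1+\sqrt{N/m}))$, and the
expected query time is $\tO(n^{2\eps}(m+\sqrt{Nm}))$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:visit}, we visit at most $(c_1k)^h$ nodes with a given
word, in expectation. As $k$ grows, $\log(c_1k)/\log(k^2/2)$ tends to
$1/2$. For large $k$, there are thus $O(n^{\eps/2})$ words and
$O(n^\eps(1+\sqrt{N/m}))$ visited nodes in expectation. Each costs $\tO(m)$
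time.

For each visited node, we cut $\cI$ wherever the anchors pass from one run
to another, and also before the first and after the last item of each
chunk. We add cuts so that no interval has more than $m$ exceptional items.
In total, there are $O(1)$ cuts per visited node.

To get the threshold for an interval $E$ and a class, we walk down from the
root, following the word of the class. On a retry letter, we move to the
retry child. On a chunk letter, we write down the value that $\lambda_f$
takes on the anchors of $E$. We then move to the unique chunk of this level
whose first and last item enclose $E$. We stop when the word ends or when
the next step is not possible. All nodes on the walk are visited. The
threshold is the lexicographic position of the sequence that we wrote down.

Let $I\in E$ be a non-exceptional item of this class. Its path agrees with
the walk as long as its levels agree with the written values. Since $I$ is
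not retired at a visited node, they disagree at some node, and the first
such node decides (iii). By Lemma~\ref{lem:decide}(i), the current top at
this node reaches $f_a$ if and only if $T_I$ does. The equivalence now
follows from Lemma~\ref{lem:decide}(ii) and (iii).
\end{proof}

\section{Witness data structure}\label{sec:witness}

We now consider pairwise disjoint regions with $w\le n$ disks in total and
at most $\sqrt n$ disks each. Regions can be \emph{killed}; the others are
\emph{live}. Disks can be \emph{registered}. For each registered disk $a$,
we maintain a set $W(a)$ of live regions that meet $a$, its
\emph{witnesses}.

We treat separately the regions with more than $t/2$ and at most $t$ disks,
for each power of two $t\le2\sqrt n$. For these, $N=O(n/t)$, and hence
\begin{equation}\label{eq:sqrt}
  m+\sqrt{Nm}=\tO(\sqrt n).
\end{equation}
A \emph{frame} is a coordinate system rotated by a multiple of $2\pi/100$.
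In each frame, we construct the items and apply Theorem~\ref{thm:stairs},
with $\eps/4$ in place of $\eps$. We do this once for the tops and once,
with the $y$-axis reversed, for the bottoms. Thus, each item has a top
class and a bottom class. The counterpart of $f_a$ for the bottoms is a
concave curve $g_a$ that follows the upper boundary of $a$. The
\emph{probes} of a region are all probes of its items, in all frames.

When a disk $a$ is registered, we collect three kinds of \emph{candidates}.
\begin{enumerate}
\item The regions of size at least $r_a/1000$ that meet $a$.
\item The regions of the exceptional items for $a$, in all top and bottom
structures.
\item The regions of the \emph{selected} items. In each frame, restrict the
intervals that the top structure returns for $a$ to the items whose anchor
is in the \emph{core} $[a_x-r_a/4,\,a_x+r_a/4]$ of $a$. Split each result
into $O(\log n)$ dyadic intervals of $\cI$. For each of these, $E$, and for
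each pair of a top and a bottom class, consider the live items of $E$ that
are in both classes and come after the top threshold. Select the last
$3m+1$ of them in the order of the \emph{bottom} class, or all of them if
there are fewer. Then do the same with top and bottom exchanged.
\end{enumerate}
The set $W(a)$ consists of the live candidates that meet $a$. When a region
is killed, we update the selections.

\begin{lemma}\label{lem:w1}
If a registered disk $a$ meets a live region $C$, then $C\in W(a)$, or $a$
contains a probe of $C$.
\end{lemma}
\begin{proof}
We may assume that $\delta_C<r_a/1000$ and $C\not\subseteq a$. Then $C$
contains a point $p$ on the boundary of $a$. Choose a frame in which
$c_a-p$ has angle less than $1/20$ with the upward direction. Then $p$ lies
on $f_a$, and $|p_x-a_x|\le r_a/20$. Some item of $C$ has $p$ in its top.
If this item is exceptional, then $C\in W(a)$. Otherwise, it has a probe on
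or above $f_a$. This probe is within distance $r_a/1000$ of $p$, so it lies
in $a$.
\end{proof}

\begin{lemma}\label{lem:w2}
If two disjoint registered disks $a$ and $b$ meet a common live region $C$,
then some region in $W(a)\cup W(b)$ meets both of them.
\end{lemma}
\begin{proof}
Let $\rho=\min\{r_a,r_b\}$. We may assume that $C\notin W(a)\cup W(b)$. In
particular, $\delta_C<\rho/1000$.

Let $u$ be the unit vector from $c_b$ towards $c_a$, and choose a frame in
which $u$ has angle less than $1/20$ with the upward direction. A line
orthogonal to $u$ separates $a$ from $b$. Thus, on
\[
 Y=\{x: |x-a_x|\le r_a/2\text{ and }|x-b_x|\le r_b/2\},
\]
the curves $f_a$ and $g_b$ are arcs of the two circles, and $g_b<f_a$.

Take $p\in C\cap a$ and $p'\in C\cap b$. By the separation,
$\langle p-c_a,u\rangle+r_a\le\langle p-p',u\rangle\le\delta_C$. Hence,
$\|p-(c_a-r_au)\|^2\le2r_a\delta_C$, and so $|p_x-a_x|\le r_a/10$. In the
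same way, $|p'_x-b_x|\le r_b/10$. Let $I$ be an item with $p$ in its top
and $p'$ in its bottom. By Lemma~\ref{lem:items}(ii), the anchor $x_I$ lies
in both cores, and $p_x,p'_x\in Y$. The item $I$ is not exceptional for $a$
or $b$. It therefore comes after the top threshold for $a$ and after the
bottom threshold for $b$.

Let $E_a$ be the dyadic interval containing $I$ that $a$ obtains from the
top structure, and let $E_b$ be the one that $b$ obtains from the bottom
structure. They are nested. By symmetry, assume that $E_a\subseteq E_b$.
As $a$ has not selected $I$, it has selected $3m+1$ live items of $E_a$
that are in the same two classes as $I$ and follow $I$ in the bottom order.
All of them come after both thresholds. At most $2m$ of them are
exceptional in one of these two queries. So there are $m+1$ selected items
$I'$ whose region $C'$ has a point on or above $f_a$ and a point on or
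below $g_b$. The anchor of each such $I'$ lies in both cores, so
$|x_{I'}-p_x|\le\rho/2+2\delta_C\le\rho$.

We claim that one of these regions has $\delta_{C'}<\rho/1000$. We have
$g_b(p_x)<f_a(p_x)\le p_y$. Also, $f_a(p'_x)>g_b(p'_x)\ge p'_y$, which
gives $f_a(p_x)>p_y-2\delta_C$. Every point of $C'$ has horizontal distance
at most $\rho+2\delta_{C'}$ from $p$. The curves are $1$-Lipschitz, so $C'$
has a point of height at least $p_y-2\rho-2\delta_{C'}$ and a point of
height at most $p_y+\rho+2\delta_{C'}$. It follows that
$d_\infty(p,c_{C'})\le2\rho+3\delta_{C'}$. If $\delta_{C'}\ge\rho/1000$,
this is at most $\Lambda\delta_{C'}$, so $p\in B_{C'}$. By
Lemma~\ref{lem:anchor}, this happens for at most $m$ items, and the claim
follows.

For this small region $C'$, the $x$-projection lies in $Y$. Since $C'$ is
connected and has points on or above $f_a$ and on or below $g_b$, it meets
both arcs. Thus, $C'$ meets $a$ and $b$, and $C'\in W(a)$.
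\end{proof}

\begin{theorem}[Witness data structure]\label{thm:witness}
Fix $\eps>0$. Given pairwise disjoint regions with $w\le n$ disks in total
and at most $\sqrt n$ disks each, we can choose $O(\log n)$ probes in each
region and maintain witness sets that satisfy Lemmas~\ref{lem:w1}
and~\ref{lem:w2} at all times. Preprocessing takes $\tO(w)$ expected time.
Registering a disk takes $O(n^{1/2+\eps})$ expected time. Killing a region
takes $\tO(1+q)$ time if $q$ disks are registered.
\end{theorem}
\begin{proof}
It remains to bound the running times. For each $t$, we sort the regions by
size and build a balanced tree on them. Each node stores the static
structure of Lemma~\ref{lem:nn} for the disks below it. The leaves let us
test in $O(\log n)$ time whether a region meets a disk. The tree lists the
first kind of candidates in $\tO(1)$ time each, and by
Lemma~\ref{lem:packing}, there are $O(t)$ of them.

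For the selections, we store the live items of each pair of classes in
range trees, on their three positions in $\cI$, in the top order, and in
the bottom order. Each selected item is then found in $\tO(1)$ time. There
are $O(n^{\eps/2})$ pairs of classes. By Theorem~\ref{thm:stairs}
and~\eqref{eq:sqrt}, a registration takes
$\tO(n^{3\eps/4}(m+\sqrt{Nm}))=O(n^{1/2+\eps})$ expected time.

A killed region has $O(1)$ items. For each registered disk, each item takes
part in at most two selections. We find these by binary search, and we
replace the item by the next one in line, in $\tO(1)$ time.
\end{proof}

\section{Fully dynamic connectivity}\label{sec:dynamic}

Fix $0<\eps<1/2$. We divide the updates into \emph{phases}. A phase that
starts with $n$ disks lasts for $q=\lceil n^{1/2-\eps}\rceil$ updates, and
then we rebuild everything. We may assume that $n\ge2$. The surviving disks
from the start of the phase are \emph{old}, and the others are \emph{new}.
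There are at most $q$ new disks. From now on, the \emph{regions} are the
connected components of the union of the old disks. Deleting an old disk
destroys one region and may create many. A region is \emph{heavy} if it has
more than $\sqrt n$ disks, and \emph{light} otherwise.

\subsection{The proxy graph}

The witness structure does not accept additional regions. We therefore keep
the light regions in $O(\log n)$ \emph{groups}, following Bentley and
Saxe~\cite{BS}. The initial light regions form one group. At the end of the
$j$th update of the phase, let $2^i$ be the largest power of two that
divides $j$. We dissolve the remaining groups among those formed in updates
$j-2^i+1,\dots,j-1$. Their live regions, together with the light regions
created by update $j$, form a new group. Over its lifetime, a region
belongs to $O(\log n)$ groups.

We cannot afford to register all new disks with each new group. A new disk
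is \emph{early} for a group if it was present when the group was formed,
and \emph{late} otherwise. Each group has two structures. The first is a
witness structure, in which we register only the late disks. The second is
the subgraph of Lemma~\ref{lem:sparse} for the early disks together with
the disks of the live regions of the group. This set only shrinks.

For a new disk $a$ and a light region $C$, the pair $(a,C)$ is a
\emph{contact} if, in the group of $C$,
\begin{itemize}[nosep]
\item $a$ is late and $C\in W(a)$; or
\item $a$ is early and the subgraph has an edge between $a$ and a disk of
$C$.
\end{itemize}
In both cases, $a$ meets $C$. While the contact exists, $a$ owns a
\emph{token} at each probe of $C$. When a group is dissolved, its contacts
and their tokens are deleted.

We must connect the owner of a token to the new disks that contain it. To
this end, we keep the new disks in a list, in order of insertion. For each
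new disk, we also keep its tokens in a list, in order of creation. Deleted
elements keep their positions. When a dyadic block of positions in a list
becomes complete, we build the structure of Lemma~\ref{lem:link} on its
surviving elements. At any time, a list is the union of $O(\log n)$
complete blocks. To \emph{link to a list} means to open a link into each of
these blocks. When a token is created, we link it to the list of new disks.
When a new disk is inserted, we link it to the token list of every other
new disk.

The \emph{proxy graph} $H$ has a vertex for each new disk and each region.
Its edges are:
\begin{enumerate}[label=(E\arabic*),nosep]
\item $ab$, for any two intersecting new disks $a$ and $b$;
\item $aC$, for each new disk $a$ and each heavy region $C$ that meets it;
\item $aC$, for each contact $(a,C)$; and
\item $ab$, for $a\neq b$, whenever a link points from a token of $a$ to
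$b$, or from $b$ to a token of $a$.
\end{enumerate}

\begin{lemma}\label{lem:token}
If a new disk $b$ contains a token of $a$, then $a$ and $b$ are connected
in $H$.
\end{lemma}
\begin{proof}
If the token is older than $b$, then $b$ has a link into a block that
contains it, and $ab$ is an edge of type (E4). Otherwise, the token has a
link into a block that contains $b$. This link points to a new disk $b'$
that also contains the token. Then $b'$ is equal or adjacent to $a$ by
(E4), and equal or adjacent to $b$ by (E1).
\end{proof}

\begin{lemma}\label{lem:light}
Let $C$ be a light region.
\begin{enumerate}[label=(\roman*),nosep]
\item If $C$ has a contact, every new disk that meets $C$ is connected to
$C$ in $H$.
\item If $C$ has no contact, every new disk that meets $C$ is late for the
group of $C$ and contains a probe of $C$.
\item Any two new disks that meet $C$ are connected in $H$.
\end{enumerate}
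\end{lemma}
\begin{proof}
Let $b$ be a new disk that meets $C$. If $b$ is early, the subgraph of the
group contains a path from a disk of $C$ to $b$. Replacing each old disk by
its region turns this path into a walk in $H$, with edges of types (E1) and
(E3). Its first edge is a contact of $C$. If $b$ is late, then by
Lemma~\ref{lem:w1}, the pair $(b,C)$ is a contact or $b$ contains a probe
of $C$. In the latter case, if $(a,C)$ is a contact, then $b$ is connected
to $a$ by Lemma~\ref{lem:token}, and hence to $C$. This shows (i) and (ii).

For (iii), by (i) and (E1), we may assume that $C$ has no contact and that
the two disks are disjoint. By (ii), both are late. By Lemma~\ref{lem:w2},
they meet a common region that has a contact. Now apply (i) to that region.
\end{proof}

We assign to each disk $s\in S$ a \emph{representative} in $H$. A new disk
represents itself. Let $s$ be an old disk in the region $C$. If $C$ is
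light, has no contact, and has a probe that lies in a new disk, then any
such new disk represents $s$. Otherwise, $C$ does.

\begin{lemma}\label{lem:proxy}
Two disks are connected in $\cD(S)$ if and only if their representatives
are connected in $H$.
\end{lemma}
\begin{proof}
Each disk is in the same component of $\cD(S)$ as its representative, and
the same holds for the two ends of each edge of $H$. For (E4), this is
because a token of $a$ lies in a region that meets $a$. This proves one
direction.

Conversely, consider a component of $\cD(S)$. If it has no new disk, it is
a single region, which represents all its disks. Otherwise, all its new
disks are connected in $H$, by (E1), (E2), and Lemma~\ref{lem:light}(iii).
Each of its regions meets a new disk. By (E2) and Lemma~\ref{lem:light}(i)
and (ii), each of its representatives is a new disk or is connected to one.
\end{proof}

\subsection{The data structure}

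We store $H$ in the structure of Theorem~\ref{thm:hlt}, with a counter for
edges that are present for several reasons. After each update, we rebuild
the static structure of Lemma~\ref{lem:nn} on the new disks. Each old disk
is labeled with its region. A representative is thus found with
$O(\log n)$ intersection queries, and a connectivity query takes
$O(\log^2n)$ time.

To maintain the regions, we apply Lemma~\ref{lem:sparse} to all old disks,
and we keep a spanning forest of this subgraph with Theorem~\ref{thm:hlt}.
Each region also has a dynamic intersection structure. When an old disk is
deleted, we first add the new edges of the subgraph, and then we remove the
obsolete ones, one by one. Whenever a tree falls apart, we find the smaller
side by searching both sides in parallel. We relabel its disks and move
them to a new intersection structure. If the destroyed region was light, we
kill it in its witness structure, and we delete its disks from the subgraph
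of its group. We test each created heavy region against all new disks.

When a disk is inserted, we test it against all new disks and all heavy
regions. We append it to the list of new disks, link it to the token lists,
and register it in all groups. When a new disk is deleted, we remove it
from all structures, together with its contacts, tokens, and links. Each
update ends with the formation of a group. Throughout, we pass all changes
of contacts and links on to the tokens and to $H$.

\begin{lemma}\label{lem:phase}
A phase, including its initialization, takes $\tO(n)$ expected time.
\end{lemma}
\begin{proof}
Note that $q^2=O(n)$ and $q\sqrt n=O(n)$. An old disk is on the smaller
side of a split $O(\log n)$ times, so maintaining the regions takes
$\tO(n)$ expected time.

The heavy regions of the phase form a forest under inclusion. It has at
most $q$ inner nodes, and its leaves are disjoint, so there are at most
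$\sqrt n$ of them. Hence, all edges of types (E1) and (E2) are found in
$\tO(q(q+\sqrt n))=\tO(n)$ time.

The light regions that are present initially or that arise from a heavy
region have at most $n$ disks in total. A deletion in a light region
creates regions with at most $\sqrt n$ disks in total. Thus, all light
regions of the phase have $O(n)$ disks, counted with multiplicity, and all
groups together have $O(n\log n)$. There are $q+1$ groups, each with at
most $q$ early disks. By Lemma~\ref{lem:sparse} and
Theorem~\ref{thm:witness}, it takes $\tO(n+q^2)$ expected time to maintain
their subgraphs and to build their witness structures. There are
$O(q\log n)$ registrations and at most $q$ kills, for a total of
$\tO(qn^{1/2+\eps}+q^2)=\tO(n)$ expected time.

These running times also bound the number of contacts that are ever
created. The expected number of tokens is therefore $\tO(n)$. Each list
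element lies in $O(\log n)$ blocks, each token opens $O(\log n)$ links, and
each new disk opens $O(q\log n)$ links. The operations on a block do not
depend on the random choices made for that block. So Lemma~\ref{lem:link}
applies, and all blocks together cost $\tO(n)$ expected time.

Finally, $H$ has $O(n)$ vertices over the whole phase, and each change to
an edge of $H$ is caused by one of the steps above. By
Theorem~\ref{thm:hlt}, these changes take $\tO(n)$ expected time.
\end{proof}

We charge the first phase to the preprocessing, and every later phase to
the updates of the phase before it. The space used in a phase is bounded by
its running time. After replacing $\eps$ by $\eps/2$, we obtain our main
theorem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a fully dynamic connectivity structure
for disk graphs with arbitrary radii that has amortized expected update
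time $O(n^{1/2+\eps})$ and worst-case query time $O(\log^2n)$. Its answers
are always correct. The expected preprocessing time and space are
$\tO(n)$.
\end{theorem}

\section{A conditional lower bound}\label{sec:lower}

The square root in Theorem~\ref{thm:main} comes from range searching. We
now show that the problem itself contains range searching: two insertions
can test whether a line passes through one of many points.

\begin{lemma}\label{lem:reduction}
Given $N$ distinct points and $M$ lines, we can construct in
$O(N\log N+M)$ time a set $S$ of $N$ disks and, for each line $\ell$, two
disks $a_\ell$ and $b_\ell$, such that $\ell$ contains one of the points if
and only if $a_\ell$ and $b_\ell$ are connected in
$\cD(S\cup\{a_\ell,b_\ell\})$.
\end{lemma}
\begin{proof}
Choose a point $o$ that is not an input point and lies on no input line,
for example far to the right and above all non-vertical lines. Let
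$\varphi$ be the inversion in the unit circle around $o$. It maps the input
points to a set $P$, and the lines to circles through $o$. Let $\rho$ be a
third of the minimum over the radii of these circles and the pairwise
distances in $P\cup\{o\}$. The disks $D_p$ with center $p\in P$ and radius
$\rho$ are pairwise disjoint and avoid $o$.

Suppose that $\varphi(\ell)$ has center $c$ and radius $r$. In the extended
plane, let
\[
 A_\ell=\{x:\|x-c\|\le r-\rho\},\qquad
 B_\ell=\{x:\|x-c\|\ge r+\rho\}\cup\{\infty\}.
\]
These two sets are disjoint and avoid $o$. The disk $D_p$ meets $A_\ell$ if
and only if $\|p-c\|\le r$, and it meets $B_\ell$ if and only if
$\|p-c\|\ge r$. So it meets both exactly if $p\in\varphi(\ell)$. Since all
these sets avoid $o$, their images under $\varphi$ are ordinary disks with
the same intersections. Take $S=\{\varphi(D_p):p\in P\}$,
$a_\ell=\varphi(A_\ell)$, and $b_\ell=\varphi(B_\ell)$.
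\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that there is a fully dynamic connectivity structure for disk
graphs with expected preprocessing time $O(n^{1+\alpha})$ and amortized
expected time $O(n^\beta)$ per update and query, where $\alpha,\beta\ge0$.
If $\alpha+2\beta<1$ or $\beta<1/3$, then Hopcroft's problem can be solved
in expected time $O(n^{4/3-\delta})$, for some $\delta>0$.
\end{theorem}
\begin{proof}
We can replace preprocessing by insertions, so we may assume that
$\alpha\le\beta$. In both cases, we then have $\alpha+2\beta<1$ and
$\alpha<1/3$. By Lemma~\ref{lem:reduction}, an instance with $N$ points and
$M$ lines can be solved in $\tO(N^{1+\alpha}+MN^\beta)$ time: for each
line, we insert two disks, ask one query, and delete the disks again.

For $1\le r\le\sqrt n$, the standard reduction by a
$(1/r)$-cutting~\cite{Chazelle} takes $\tO(nr)$ time and turns an instance
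with $n$ points and $n$ lines into $O(r^2)$ instances with $O(n/r)$ lines
and $O(n/r^2)$ points each. We dualize these instances and solve them as
above. The total time is
\[
 \tO\Bigl(nr+r^2\bigl((n/r)^{1+\alpha}+(n/r^2)(n/r)^\beta\bigr)\Bigr)
 =\tO\bigl(n^{1+\alpha}r^{1-\alpha}+n^{1+\beta}r^{-\beta}\bigr).
\]
Let $r=n^\theta$. For $\theta=(1/3-\alpha)/(1-\alpha)\in(0,1/3]$, the first
exponent is $4/3$, and the second is $1+2\beta/(3(1-\alpha))<4/3$. For a
slightly smaller $\theta$, both are less than $4/3$.
\end{proof}

\paragraph{Remark.}
If the points and lines have polynomially bounded integer coordinates, and
we choose such coordinates for $o$, then the disks in
Lemma~\ref{lem:reduction} have polynomially bounded radius ratio $\Psi$.
Thus, even an update and query time that is polylogarithmic in both $n$ and
$\Psi$ would solve these instances of Hopcroft's problem in near-linear
time.

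\section{Conclusion}

We have shown that connectivity in arbitrary disk graphs can be maintained
with $O(n^{1/2+\eps})$ amortized expected update time and polylogarithmic
query time. For near-linear preprocessing, a smaller exponent would improve
the exponent of Hopcroft's problem. This lower bound is conditional, and
the recent algorithms for 3SUM and all-pairs shortest paths~\cite{AV} show
that such conditions can fail. The upper bound needs no hypothesis.

Several questions remain. With superlinear preprocessing and space,
Theorem~\ref{thm:lower} leaves room for exponents between $1/3$ and $1/2$.
We also do not know whether our update time can be achieved
deterministically, in the worst case, or together with a count of the
components. Finally, it would be interesting to find small witness sets for
objects that are not fat, such as line segments.

\end{document}
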